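\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{que}{Question}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Real}{Re}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fpt}{\F_p[\![t]\!]}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

\title[Representation zeta functions with a natural boundary]{The
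  representation zeta function of a FAb compact linear group in
  characteristic $p$ can have a natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $p \geq 3$ be a prime. The representation zeta function of an
  infinite FAb closed subgroup of $\GL_n(\Z_p)$ is known to be
  meromorphic on $\C$, to have rational abscissa of convergence and to
  vanish at $-2$.

  We show that this picture breaks down in characteristic $p$. Every
  real number $\alpha \geq 5$ is the abscissa of a FAb closed subgroup
  of some $\GL_n(\Fpt)$, and for irrational $\alpha$ the line
  $\Real(s) = \alpha$ is a natural boundary for the zeta function of
  this group. Even the closure of a finitely generated subgroup of
  $\GL_n(\F_p[t])$ can have an uncomputable abscissa. We also prove that
  rationality for all FAb compact $\Fpt$-analytic groups would imply the
  rationality of Igusa's local zeta functions over $\F_p(\!(t)\!)$.
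\end{abstract}

\maketitle

\section{Introduction}

A finitely generated profinite group $G$ is called \emph{FAb} if all its
open subgroups have finite abelianisation. Equivalently, the set
$\Irr(G)$ of continuous irreducible complex characters of $G$ has only
finitely many members of each degree. To such a group one attaches the
\emph{representation zeta function}
\[
  \zeta_G(s) = \sum_{\chi \in \Irr(G)} \chi(1)^{-s}.
\]
For infinite $G$, its abscissa of convergence $\alpha(G)$ is the degree
of representation growth of $G$.

The basic theorem of the subject concerns FAb compact $p$-adic Lie
groups. It was proved by Jaikin-Zapirain~\cite{JZ06} for $p \geq 3$ and
by Stasinski and Zordan~\cite{SZ} for all $p$, and it says that
\begin{equation} \label{equ:rational}
  \zeta_G(s) = \sum_{i=1}^k m_i^{-s} R_i(p^{-s})
  \qquad \text{with $m_i \in \N$ and $R_i \in \Q(X)$.}
\end{equation}
So $\zeta_G(s)$ is meromorphic on $\C$; moreover, for infinite $G$ the
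abscissa $\alpha(G)$ is rational. Gonz\'alez-S\'anchez, Jaikin-Zapirain
and Klopsch~\cite{GJK14} deduced from~\eqref{equ:rational} that
$\zeta_G(-2) = 0$ for infinite $G$, and they asked what happens over
rings such as $\Fpt$.

The compact $p$-adic Lie groups are precisely the closed subgroups of the
groups $\GL_n(\Z_p)$; see~\cite{DDMS}. The rationality theorem thus has
two natural counterparts in characteristic $p$, one for closed subgroups
of $\GL_n(\Fpt)$ and one for compact $\Fpt$-analytic groups. The second
was raised by Larsen and Lubotzky~\cite[Problem~6.2]{LL08} for certain
group schemes and by Stasinski and Zordan~\cite{SZ} in general. The known
examples are favourable: the groups $\SL_2$ for $p \geq 3$, and $\SL_3$
and $\SU_3$ for $p > 3$, have the same zeta functions over $\Fpt$ as over
$\Z_p$; see~\cite[Theorem~7.5]{JZ06} and~\cite{OPS}.

Our main result is that the first counterpart is false, and that it fails
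already for the degree of growth.

\begin{teo} \label{thm:main}
  Let $p \geq 3$ and let $\alpha \geq 5$ be a real number. There exist
  $n \in \N$ and a FAb closed pro-$p$ subgroup $G \leq \GL_n(\Fpt)$ such
  that $\alpha(G) = \alpha$ and such that, if $\alpha$ is irrational, the
  line $\Real(s) = \alpha$ is a natural boundary for $\zeta_G(s)$.
\end{teo}

The proof keeps $n$ fixed while $\alpha$ runs through an interval.

\begin{cor} \label{cor:main}
  Let $p \geq 3$. For a suitable $n$, the group $\GL_n(\Fpt)$ contains
  uncountably many FAb closed subgroups whose representation zeta
  functions are pairwise distinct, are not of the
  form~\eqref{equ:rational} and cannot be continued to $s = -2$.
\end{cor}

The failure does not depend on the use of arbitrary power series as
parameters. It occurs for groups given by finitely many polynomials.

\begin{teo} \label{thm:uncomputable}
  Let $p \geq 3$. There is a finitely generated subgroup of some
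  $\GL_n(\F_p[t])$ whose closure $G$ in $\GL_n(\Fpt)$ is a FAb pro-$p$
  group such that $\alpha(G)$ is not a computable real number. In
  particular $\alpha(G)$ is transcendental. The line
  $\Real(s) = \alpha(G)$ is a natural boundary for $\zeta_G(s)$.
\end{teo}

Our last theorem shows that the second counterpart contains a classical
open problem. Igusa's local zeta functions are rational in
characteristic $0$; see~\cite{Ig00}. In characteristic $p$ this is not
known, for want of resolution of singularities; compare~\cite{Ng26}.

\begin{teo} \label{thm:Igusa}
  Let $p \geq 3$. Suppose that $\zeta_G(s)$ is a rational function of
  $p^{-s}$ for every FAb pro-$p$ group $G$ that is open in
  $\mathbf{G}(\Fpt)$ for some smooth affine group scheme $\mathbf{G}$
  over $\Fpt$. Then, for every non-zero polynomial
  $f \in \Fpt[x_1, \ldots, x_r]$, the integral
  $\int_{\Fpt^r} \lvert f(x) \rvert^s \, dx$ is a rational function of
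  $p^{-s}$.
\end{teo}

\begin{rem}
  We do not settle the questions of~\cite{LL08} and~\cite{SZ}. The groups
  in Theorem~\ref{thm:main} are quotients of analytic groups by closed
  central subgroups. These subgroups are defined by means of the
  substitutions $t \mapsto t^5$ and $t \mapsto t^{11}$, which are not
  both analytic maps, and we do not claim that the quotients are
  analytic.
\end{rem}

\begin{rem}
  The argument in~\cite{GJK14} shows that $\sum_\chi \chi(1)^2$ converges
  $p$-adically to $0$ for every infinite FAb pro-$p$ group. Rationality
  serves there to identify this limit with a value of the complex
  function. For the groups in Corollary~\ref{cor:main} the $p$-adic zero
  at $-2$ therefore persists, but has no complex counterpart. In our
  proof it is again $p$-adic convergence that produces the natural
  boundary.
\end{rem}

The next section contains the proofs. We compute the zeta functions of
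the central quotients of a Jacobi group, up to one fixed factor. We then
show that a quotient is linear whenever its kernel is cut out by linear
equations involving substitutions $t \mapsto t^k$, and that the solution
spaces of such equations can have any prescribed dimension. The last
section lists some open problems.

We close with related work. Arbitrary positive abscissae were realised by
Kassabov and Nikolov~\cite{KN06} and by Klopsch, Piccolo and
Sp\"ath~\cite{KPS26}, using products of finite simple groups. These groups
are neither linear nor virtually pro-$p$, and to our knowledge no compact
linear group with irrational abscissa was known. Zeta functions of split
extensions of congruence subgroups of $\SL_2$ are studied by Petschick and
Piccolo~\cite{PP26}. The passage from character degrees to elementary
divisors of matrices of linear forms is familiar from~\cite{JZ06,AKOV13}.
The encoding of computations by piecewise linear maps of the integers is
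due to Minsky~\cite{Mi61} and Conway~\cite{Co72}. The idea of obtaining
prescribed real numbers as dimensions of kernels was used by
Austin~\cite{Au13} and Grabowski~\cite{Gr14} for $L^2$-Betti numbers.

\section{The proofs}

Throughout, $p \geq 3$, $O = \Fpt$ and $K = \F_p(\!(t)\!)$. We write
$\ord$ for the valuation on $K$. For $x \in K/O$ we let $o(x)$ be the
least $n \geq 0$ with $t^n x = 0$. The character
$\psi(x) = \exp(2\pi i \res(x)/p)$ of $K$ identifies $K/O$ with the dual
of $O$. For a matrix $\xi$ over $K/O$ we denote by $\len(\xi)$ the length
of the $O$-module spanned by its columns. By the elementary divisor
theorem this is also the length of its row span.

Fix an integer $a \geq 3$. Let $S$ be the kernel of
$\SL_2(O) \to \SL_2(\F_p)$, and put $V = \Mat_{2 \times a}(O)$ and
$\Omega = \left( \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}
\right)$. Let $Z = \Sym_a(O)$ be the additive group of symmetric
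$a \times a$ matrices. The matrices
\[
  M(g,v,z) =
  \begin{pmatrix}
    1_a & v^\tp \Omega g & z + \frac12 v^\tp \Omega v \\
    0 & g & v \\
    0 & 0 & 1_a
  \end{pmatrix},
  \qquad g \in S, \ v \in V, \ z \in Z,
\]
form a pro-$p$ group $P = S \ltimes H$. Here $H = V \times Z$ has the
multiplication
\[
  (v,z)(w,z') = \bigl( v+w, \, z+z'+\tfrac12 \omega(v,w) \bigr),
  \qquad \omega(v,w) = v^\tp \Omega w - w^\tp \Omega v,
\]
and $g \in S$ acts by $(v,z) \mapsto (gv,z)$. The subgroup $Z$ is central
in $P$, and we put $B = P/Z = S \ltimes V$.

\begin{pro} \label{pro:base}
  The series $\zeta_B(s)$ converges for $\Real(s) > 1 + 2a/3$.
\end{pro}

\begin{proof}
  Let $\Gamma = \SL_2(O)$ and fix $s_0 > 1$. By
  \cite[Theorem~7.5]{JZ06} we have $\zeta_\Gamma(s_0) < \infty$. Let $L$
  be an open subgroup of $\Gamma$. Each $\vartheta \in \Irr(L)$ lies under
  some $\chi \in \Irr(\Gamma)$ with
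  $\chi(1) \leq \lvert \Gamma : L \rvert \vartheta(1)$, and each $\chi$
  has at most $\lvert \Gamma : L \rvert$ constituents on $L$. Hence, for
  real $s \geq s_0$,
  \[
    \zeta_L(s) \leq \zeta_L(s_0) \leq
    \lvert \Gamma : L \rvert^{1+s_0} \zeta_\Gamma(s_0).
  \]

  The pairing $\psi(\tr \eta^\tp \Omega v)$ identifies the dual of $V$
  with $\Mat_{2 \times a}(K/O)$, on which $\Gamma$ acts by left
  multiplication. Writing $S_\eta$ for the stabiliser of $\eta$ in $S$, we
  obtain from Clifford theory
  \begin{equation} \label{equ:base}
    \zeta_B(s) = \sum_\eta \lvert S : S_\eta \rvert^{-1-s}
    \zeta_{S_\eta}(s) \leq C \sum_\eta \lvert S : S_\eta \rvert^{-u},
    \qquad u = s - s_0,
  \end{equation}
  with a constant $C$ depending on $s_0$.

  The column span of $\eta$ is generated by $t^{-n_1} e_1$ and
  $t^{-n_2} e_2$, for a basis $e_1, e_2$ of $O^2$ and integers
  $n_1 \geq n_2 \geq 0$. Given $n_1$ and $n_2$, there are at most
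  $2p^{n_1-n_2}$ such spans, and each comes from at most $p^{a(n_1+n_2)}$
  matrices $\eta$. The $\Gamma$-orbit of $\eta$ is in bijection with that
  of $(e_1 \bmod t^{n_1}, e_2 \bmod t^{n_2})$, so it has at least
  $\frac12 p^{2n_1+n_2}$ elements. Thus the last sum in~\eqref{equ:base}
  is bounded by a constant times
  \[
    \sum_{n_1 \geq n_2 \geq 0} p^{(a+1-2u)n_1 + (a-1-u)n_2}.
  \]
  This converges if $2u > a+1$ and $3u > 2a$. As $a \geq 3$, the second
  inequality implies the first. Now let $s_0$ tend to $1$.
\end{proof}

We identify the dual of $Z$ with $\Sym_a(K/O)$ by means of the pairing
$\psi(\tr \xi z)$. For a closed subgroup $N \leq Z$, with annihilator
$N^\perp \leq \Sym_a(K/O)$, we define
\[
  W_N(X) = \sum_{\xi \in N^\perp} X^{\len(\xi)}.
\]
This series has positive radius of convergence, because the entries of
$\xi$ satisfy $o(\xi_{ij}) \leq \len(\xi)$.

\begin{pro} \label{pro:product}
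  For every closed subgroup $N \leq Z$ the pro-$p$ group $P/N$ is finitely
  generated and FAb, and
  \[
    \zeta_{P/N}(s) = \zeta_B(s) \, W_N(p^{-s}).
  \]
\end{pro}

\begin{proof}
  Fix $\xi \in \Sym_a(K/O)$. We show that the irreducible characters of
  $P$ lying over $\xi$ have the generating series
  $p^{-s \len(\xi)} \zeta_B(s)$.

  As $p$ is odd, a symmetric matrix over $K$ can be diagonalised, as a
  bilinear form, by an element of $\GL_a(O)$. Diagonalise a lift of $\xi$
  and replace the integral diagonal entries by $1$. This gives a symmetric
  lift $\tilde\xi \in \GL_a(K)$ of $\xi$ with
  $\tilde\xi^{-1} \in \Mat_a(O)$. On $V_K = \Mat_{2 \times a}(K)$ consider
  the $S$-invariant perfect pairing
  \[
    \langle v,w \rangle = \psi \bigl( \tr \tilde\xi \omega(v,w) \bigr)
    = \psi \bigl( 2 \tr (v \tilde\xi)^\tp \Omega w \bigr).
  \]
  The annihilator of $V$ is $R = V \tilde\xi^{-1} \subseteq V$, and the
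  annihilator of $R$ is $V$. We have
  $\lvert V : R \rvert = p^{2 \len(\xi)}$, and $R \cong V$ as an
  $S$-module.

  Let $\mu_p$ be the group of complex $p$th roots of unity, and let
  $E = V_K \times \mu_p$ with the multiplication
  $(v,\epsilon)(w,\epsilon') =
  (v+w, \epsilon \epsilon' \langle v, \frac12 w \rangle)$.
  Put $E_0 = V \times \mu_p$. The characters that we want to count
  correspond to the irreducible characters of $S \ltimes E_0$ lying over
  the identity map of $\mu_p$. The centre of $E_0$ is $R \times \mu_p$.
  For each character $\eta$ of $R$ there is a unique
  $\vartheta_\eta \in \Irr(E_0)$ lying over $\eta \times \mathrm{id}$, and
  it has degree $p^{\len(\xi)}$. Its stabiliser in $S$ is the stabiliser
  $S_\eta$ of $\eta$.

  We claim that $\vartheta_\eta$ extends to $S_\eta \ltimes E_0$. For
  $\eta = 1$ the character $\vartheta_1$ belongs to the Heisenberg group
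  of the finite symplectic $\F_p$-space $V/R$, and the Weil
  representation~\cite{Ge77} extends it to $S \ltimes E_0$. In general,
  write $\eta = \langle v_0, \cdot \rangle \vert_R$ with $v_0 \in V_K$.
  For $g \in S_\eta$ the difference $gv_0 - v_0$ annihilates $R$ and so
  lies in $V$. Hence $(v_0,1) \in E$ normalises $S_\eta \ltimes E_0$.
  Conjugation by this element maps $(w,\epsilon)$ to
  $(w, \epsilon \langle v_0,w \rangle)$, so it pulls $\vartheta_1$ back to
  $\vartheta_\eta$. The claim follows.

  By the theorems of Clifford and Gallagher~\cite[Chapter~6]{Is76} the
  required series is
  \[
    p^{-s \len(\xi)} \sum_\eta \lvert S : S_\eta \rvert^{-1-s}
    \zeta_{S_\eta}(s) = p^{-s \len(\xi)} \zeta_{S \ltimes R}(s)
    = p^{-s \len(\xi)} \zeta_B(s).
  \]
  Summing over $\xi \in N^\perp$ gives the formula. In particular, $P/N$
  has only finitely many irreducible characters of each degree. So it has
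  finite abelianisation, is finitely generated and is FAb.
\end{proof}

Next we specialise $N$. We embed $O$ in $Z$ by
$x \mapsto x(E_{12} + E_{21})$, where the $E_{ij}$ are the matrix units.
For a closed additive subgroup $N \leq O$ let $\delta_N(n)$ be the number
of integers $j < n$ that occur as $\ord(x)$ for some $x \in N$. Then
$\lvert O : N + t^n O \rvert = p^{n - \delta_N(n)}$. We put
\[
  h_N(U) = (1-U) \sum_{n=0}^\infty p^{n - \delta_N(n)} U^n.
\]
If $\delta_N(n)/n$ converges, we call its limit the \emph{dimension} of
$N$.

\begin{pro} \label{pro:formula}
  Let $N \leq O$ be a closed subgroup and put $U = p^{a-1} X$. Then
  \[
    W_N(X) = D(U) \bigl( (p-1)(1+U) \, h_N(U) + (1-pU) \, h_N(U^2) \bigr),
  \]
  where
  \[
    D(U) = \frac{1 - p^{-1}U}{p(1-U)^2} \prod_{k=2}^{a-1}
    \frac{(1 - p^{-k}U)(1 + p^{1-k}U)}{1 - p^{2-k}U^2}.
  \]
\end{pro}

\begin{proof}
  We build up $\xi$ one row and column at a time. Let
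  $\xi_0 \in \Sym_k(K/O)$, $b \in (K/O)^k$ and $c \in K/O$, and put
  $\xi = \left( \begin{smallmatrix} \xi_0 & b \\ b^\tp & c
  \end{smallmatrix} \right)$. Let $m = m(b)$ be the least non-negative
  integer with $t^m b \in \xi_0 O^k$. Choose $y^* \in O^k$ with
  $\xi_0 y^* = -t^m b$, and $c_0 \in K/O$ with $t^m c_0 = -b^\tp y^*$.

  Project the column span of $\xi$ to the first $k$ coordinates. The image
  has length $\len(\xi_0) + m$. The kernel is
  $b^\tp L + O \, t^m (c - c_0)$, where
  $L = \{ y \in O^k \mid \xi_0 y = 0 \}$. Since $\xi_0$ is symmetric, the
  annihilator of $L$ in $(K/O)^k$ is $\xi_0 O^k$, and so
  $b^\tp L = t^{-m}O/O$. Therefore
  \[
    \len(\xi) = \len(\xi_0) + \max \{ 2m, \, o(c - c_0) \},
  \]
  and consequently
  \begin{equation} \label{equ:corner}
    \sum_c X^{\len(\xi)} = X^{\len(\xi_0)} (pX)^{2m(b)} \,
    \frac{1-X}{1-pX}.
  \end{equation}
  Exactly $p^{\len(\xi_0) + km}$ vectors $b$ satisfy $m(b) \leq m$. Hence
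  \begin{equation} \label{equ:border}
    \sum_{b,c} X^{\len(\xi)} = (pX)^{\len(\xi_0)} \,
    \frac{(1-X)(1+pX)}{1 - p^{k+2}X^2}.
  \end{equation}

  Let $A \leq K/O$ be the annihilator of $N \leq O$. Then $\xi \in N^\perp$
  if and only if $\xi_{12} \in A$, and $\sum_{x \in A} U^{o(x)} = h_N(U)$.
  Applying \eqref{equ:border} for $k = a-1, \ldots, 2$, we find that
  $W_N(X)$ is the product over $k$ in the definition of $D(U)$ times
  $\sum_\xi (U/p)^{\len(\xi)}$, where $\xi$ now runs over the matrices in
  $\Sym_2(K/O)$ with $\xi_{12} \in A$.

  Fix $\xi_{12}$ and put $n = o(\xi_{12})$. If $o(\xi_{11}) = i$, then
  \eqref{equ:corner} applies with $k = 1$ and $m(b) = \max\{n-i,0\}$. The
  sum over $\xi_{11}$ and $\xi_{22}$ is therefore
  \begin{multline*}
    \frac{1 - p^{-1}U}{1-U} \Bigl( U^{2n} + (1 - p^{-1}) \sum_{i \geq 1}
    U^{i + 2\max\{n-i,0\}} \Bigr) \\
    = \frac{1 - p^{-1}U}{p(1-U)^2}
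    \bigl( (p-1)(1+U)U^n + (1-pU)U^{2n} \bigr).
  \end{multline*}
  It remains to sum over $\xi_{12} \in A$.
\end{proof}

\begin{pro} \label{pro:boundary}
  Let $N \leq O$ be a closed subgroup of dimension $\theta < 1$, and
  suppose that $a - \theta > 1 + 2a/3$. Then $\alpha(P/N) = a - \theta$.
  If $\theta$ is irrational, the line $\Real(s) = a - \theta$ is a natural
  boundary for $\zeta_{P/N}(s)$.
\end{pro}

\begin{proof}
  Put $c_n = p^{n - \delta_N(n)}$ and $\rho = p^{\theta - 1} < 1$. The
  series $\sum c_n U^n$ has radius of convergence $\rho$ over $\C$, and
  radius of convergence $\rho^{-1}$ over $\C_p$. The function $D(U)(1+U)$
  has no zeros or poles for $\lvert U \rvert < 1$, and $h_N(U^2)$ is
  holomorphic for $\lvert U \rvert < \rho^{1/2}$. By
  Proposition~\ref{pro:formula}, $W_N$ has radius of convergence $\rho$ in
  the variable $U$, and it continues meromorphically across an arc of the
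  circle $\lvert U \rvert = \rho$ only if $\sum c_n U^n$ does. This circle
  corresponds to the line $\Real(s) = a - \theta$. The function
  $\zeta_B(s)$ is holomorphic and not identically zero on a larger
  half-plane, and all Dirichlet series involved have non-negative
  coefficients. So Proposition~\ref{pro:product} gives
  $\alpha(P/N) = a - \theta$.

  Suppose that the line is not a natural boundary. Then $\sum c_n U^n$
  continues holomorphically across some arc of its circle of convergence.
  We follow the proof of the P\'olya--Bertrandias theorem;
  see~\cite[Chapter~5]{Am75}. Let
  $\Delta_n = \det (c_{i+j})_{0 \leq i,j \leq n}$. P\'olya~\cite{Po28}
  proved that $\limsup \lvert \Delta_n \rvert^{1/n^2}$ is at most the
  transfinite diameter of any compact set outside which
  $\sum c_n z^{-n-1}$ is holomorphic. Here we can take a closed disc of
  radius $\rho^{-1}$ with a neighbourhood of a boundary point removed, so
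  that
  \[
    \limsup_{n \to \infty} \lvert \Delta_n \rvert^{1/n^2} < \rho^{-1}.
  \]
  On the other hand, every term in the expansion of $\Delta_n$ is, up to
  sign, a power of $p$ with exponent $(1-\theta)n^2 + o(n^2)$, uniformly
  over the terms. Hence $\Delta_n$ is divisible by a power of $p$ of size
  $\rho^{-n^2 + o(n^2)}$. It follows that $\Delta_n = 0$ for all large
  $n$, and by Kronecker's criterion $\sum c_n U^n \in \Q(U)$. Its $p$-adic
  radius of convergence $p^{1-\theta}$ is then the $p$-adic absolute value
  of an algebraic number. Thus $\theta$ is rational.
\end{proof}

We now turn to linearity. Call an additive map $\phi \colon O \to O$
\emph{representative} if
\[
  \phi(x) = u \, \varrho(x) \, w
\]
for a continuous unital ring homomorphism
$\varrho \colon O \to \Mat_m(O)$, a row $u$ and a column $w$ with entries
in $O$. We say that $\phi$ has \emph{polynomial data} if $\varrho(t)$, $u$
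and $w$ can be chosen with entries in $\F_p[t]$. Both classes are closed
under addition, by taking direct sums. They are also closed under
composition, because
\[
  u' \varrho' \bigl( u \varrho(x) w \bigr) w' =
  u' \varrho'(u) \cdot \varrho'(\varrho(x)) \cdot \varrho'(w) w',
\]
where $\varrho'$ is applied to matrices entry by entry.

Multiplication by any $f \in O$ is representative. The following maps are
representative with polynomial data: multiplication by a polynomial, the
evaluation $x \mapsto x(0)$, and, for $0 \leq r < k$,
\[
  \sigma_k \colon \sum x_j t^j \mapsto \sum x_j t^{kj}
  \qquad \text{and} \qquad
  \lambda_{k,r} \colon \sum x_j t^j \mapsto \sum x_{kj+r} t^j.
\]
Indeed, $\lambda_{k,r}$ is a matrix entry of the regular representation of
$O$ over $\sigma_k(O) \cong O$ with respect to the basis
$1, t, \ldots, t^{k-1}$.

\begin{pro} \label{pro:linear}
  Let $N \leq O$ be the intersection of the kernels of finitely many
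  representative maps. Then $P/N$ is isomorphic to a closed subgroup of
  some $\GL_n(O)$, where $n$ depends only on $a$, the number of maps and
  their sizes $m$. If the maps have polynomial data, this subgroup is the
  closure of a finitely generated subgroup of $\GL_n(\F_p[t])$.
\end{pro}

\begin{proof}
  For $1 \leq i,j \leq a$, keep only the $i$th of the first $a$ rows and
  columns of $M(g,v,z)$, the two middle ones, and the $j$th of the last
  $a$. This defines a homomorphism $\pi_{ij} \colon P \to \GL_4(O)$. The
  $\pi_{ij}$ with $\{i,j\} \neq \{1,2\}$ have common kernel
  $O(E_{12} + E_{21})$. Given a representative map
  $\phi = u \varrho(\cdot) w$, we compose $\pi_{12}$ with
  \[
    \begin{pmatrix} 1 & x & c \\ 0 & g & y \\ 0 & 0 & 1 \end{pmatrix}
    \mapsto
    \begin{pmatrix}
      1 & u \varrho(x) & u \varrho(c) w \\
      0 & \varrho(g) & \varrho(y) w \\
      0 & 0 & 1
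    \end{pmatrix}.
  \]
  The result is a continuous homomorphism $P \to \GL_{2m+2}(O)$ whose
  kernel meets $O(E_{12} + E_{21})$ in $\ker \phi$. The direct sum of the
  $\pi_{ij}$ with $\{i,j\} \neq \{1,2\}$ and of these homomorphisms has
  kernel $N$, and its image is closed because $P$ is compact.

  The elements of $P$ with polynomial entries form a dense subgroup. If the
  data are polynomial, this subgroup is mapped into $\GL_n(\F_p[t])$.
  Finally, a dense subgroup of a finitely generated pro-$p$ group contains
  a finite set of topological generators.
\end{proof}

It remains to construct suitable subgroups $N$. We say that a set
$J \subseteq \N$ is \emph{$h$-definable} if there is a finite system of
equations $\sum_{r=1}^h \phi_{ir}(x_r) = 0$, with representative maps
$\phi_{ir}$, such that
\begin{enumerate}
\item[(i)] the first coordinates of the solutions $(x_1, \ldots, x_h) \in
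  O^h$ are exactly the power series supported on $J$;
\item[(ii)] every solution satisfies $\ord(x_r) \geq \ord(x_1)$ for all
  $r$.
\end{enumerate}
Such a system can be packed into one unknown. Given $M \geq r_0 + h$ with
$r_0 \geq 0$, substitute $x_r = \lambda_{M, r_0+r-1}(z)$ and consider the
series $z$ supported on the classes $r_0, \ldots, r_0+h-1$ modulo $M$. By
(i) and (ii), the valuations of the non-zero solutions form the set
\begin{equation} \label{equ:packing}
  \{ Mj + r_0 \mid j \in J \}.
\end{equation}

For $j \in \N$ write $j = 5^{k(j)} j'$ with $5 \nmid j'$, and let
$e(j) \in \{1,2,3,4\}$ be the residue of $j'$ modulo $5$.

\begin{pro} \label{pro:definable}
  For every set $E$ of non-negative integers, the set
  \[
    J_E = \{ j \in \N \mid j \equiv 1 \bmod 11, \ e(j) = 1, \
    k(j) \in E \}
  \]
  is $3$-definable and has density $\frac{1}{11} \sum_{k \in E} 5^{-k-1}$.
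\end{pro}

\begin{proof}
  The members of $J_E$ with $k(j) = k \in E$ form one residue class modulo
  $11 \cdot 5^{k+1}$, and those with $k(j) \geq k$ are multiples of $5^k$.
  This gives the density.

  The map $\tau = \sigma_{11} \lambda_{5,0}$ sends $t^j$ to $t^{11j/5}$ if
  $5 \mid j$, and to $0$ otherwise. It raises the valuation of every
  non-zero element of $tO$. So for $x \in tO$ the equation $y - \tau y = x$
  has the unique solution $y = \sum_{i \geq 0} \tau^i x$ in $tO$, and
  $\ord(y) = \ord(x)$.

  Suppose that $x = \sum x_j t^j$ is supported on integers prime to $11$.
  The term $x_j t^j$ contributes to $y$ exactly one term whose exponent is
  prime to $5$, namely $x_j t^{11^{k(j)} j'}$. This exponent determines
  $j$, and it is congruent to $e(j)$ modulo $5$. Hence, for
  $1 \leq e \leq 4$,
  \begin{equation} \label{equ:test}
    \lambda_{5,e}(y) = 0 \quad \Longleftrightarrow \quad
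    x_j = 0 \text{ for all $j$ with $e(j) = e$.}
  \end{equation}

  Put $f = \sum_{k \notin E} t^{22 \cdot 5^k}$ and consider the following
  system in $x, y, y'$:
  \begin{gather*}
    \lambda_{11,r}(x) = 0 \ \ (r \neq 1), \qquad y(0) = y'(0) = 0, \\
    y - \tau y = x, \qquad y' - \tau y' = fx, \\
    \lambda_{5,2}(y) = \lambda_{5,3}(y) = \lambda_{5,4}(y) = 0, \qquad
    \lambda_{5,3}(y') = 0.
  \end{gather*}
  The first two lines say that $x$ is supported on the class $1$ modulo
  $11$, and they determine $y$ and $y'$ in accordance with (ii). The series
  $fx$ is supported on the same class. By~\eqref{equ:test}, the last line
  says that $x$ involves only exponents $j$ with $e(j) = 1$, and that $fx$
  involves no exponent $j$ with $e(j) = 3$.

  If $e(j) = 1$, then $e(j + 22 \cdot 5^k)$ equals $2$, $3$ or $1$
  according as $k < k(j)$, $k = k(j)$ or $k > k(j)$. Moreover, the map
  $j \mapsto j + 22 \cdot 5^{k(j)}$ on these integers preserves $k(j)$ and
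  is therefore injective. So the condition on $fx$ means that $x_j = 0$
  whenever $k(j) \notin E$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $a = \lceil \alpha \rceil$ and $\theta = a - \alpha \in [0,1)$.
  Either $a = \alpha = 5$, or $a \geq 6$ and $\alpha > a - 1$. In both
  cases $\alpha > 1 + 2a/3$.

  Choose $M > 12$ with $\theta \leq 1 - 12/M$ and write
  \[
    11 M \theta = u + \sum_{k \geq 0} \eta_k 5^{-k-1},
    \qquad u = \lfloor 11 M \theta \rfloor, \quad
    \eta_k \in \{0,1,2,3,4\}.
  \]
  For $1 \leq i \leq 4$ let $E_i = \{ k \mid \eta_k \geq i \}$. Pack the
  system for $J_{E_i}$ into the classes $3i-3, 3i-2, 3i-1$ modulo $M$.
  There remain $11(M-12) \geq u$ residue classes modulo $11M$. Leave $z$
  unrestricted on $u$ of them, and impose $\lambda_{11M,r}(z) = 0$ for each
  of the others.

  The solutions $z$ form a subgroup $N \leq O$ as in
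  Proposition~\ref{pro:linear}. It is a direct sum of five subgroups with
  disjoint supports. By~\eqref{equ:packing} and
  Proposition~\ref{pro:definable}, its dimension is
  \[
    \frac{u}{11M} + \frac{1}{11M} \sum_{i=1}^4 \sum_{k \in E_i} 5^{-k-1}
    = \theta.
  \]
  Propositions~\ref{pro:product}, \ref{pro:boundary} and~\ref{pro:linear}
  show that $G = P/N$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  For $11/2 \leq \alpha \leq 6$ we can take $a = 6$ and $M = 24$. The
  number and the sizes of the representative maps are then bounded, so a
  single $n$ suffices. Let $\alpha$ run through the irrational numbers in
  this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncomputable}]
  Let $E$ be a recursively enumerable set of non-negative integers that is
  not recursive. There is a register machine which, started with $k$ in its
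  first register and $0$ in all others, halts if and only if $k \in E$;
  see~\cite{Mi61}. In each state other than the halting state it either
  increments a register, or tests a register for zero and decrements it if
  possible, and then passes to a new state. By working on a copy of the
  input we arrange that the first register contains $k$ when the machine
  halts. We also assume that the initial state $0$ and the halting state
  $\infty$ are different.

  Choose distinct primes $q_1 = 3, q_2, \ldots, q_m$ for the registers and
  $\ell_s$ for the states $s$, and a prime $q_0$ larger than their product.
  Let $Q$ be the product of all these primes, including $q_0$. If the
  machine is in state $s$ with register contents $R_1, \ldots, R_m$, we
  represent this by any of the integers
  \[
    j = \ell_s \, q_0^{R_0} q_1^{R_1} \cdots q_m^{R_m} \, j',
    \qquad R_0 \geq 0, \quad \gcd(j',Q) = 1.
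  \]
  One step of the machine, together with an increment of $R_0$, multiplies
  $j$ by a rational number $\gamma(j) > 1$. This number depends only on $j$
  modulo $Q$, and its denominator divides $\gcd(j,Q)$. In this way
  $\gamma(j)$ is defined for all $j$ that are divisible by exactly one of
  the primes $\ell_s$, provided that this prime is not $\ell_\infty$. Put
  $\tau(t^j) = t^{\gamma(j) j}$ for these $j$, and $\tau(t^j) = 0$
  otherwise. Then $\tau$ is a finite sum of maps
  $t^{\gamma(r) r} \sigma_{\gamma(r) Q} \lambda_{Q,r}$. So it is
  representative with polynomial data, and it raises the valuation of every
  non-zero element of $O$.

  The set $I = \{ \ell_0 3^k j' \mid k \geq 0, \ \gcd(j',Q) = 1 \}$ is a
  union of residue classes modulo $Q^2$. Consider the system which says
  that $x$ is supported on $I$ and that
  \[
    y - \tau y = x, \qquad \lambda_{\ell_\infty,0}(y) = 0.
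  \]
  Again $y = \sum_i \tau^i x$. The term of $x$ with exponent
  $\ell_0 3^k j'$ contributes to $y$ a term with exponent divisible by
  $\ell_\infty$ if and only if $k \in E$. In that case there is exactly one
  such term, and its exponent determines $k$ and $j'$. Hence
  $J = \{ \ell_0 3^k j' \in I \mid k \notin E \}$ is $2$-definable with
  polynomial data. Packing the system with $M = 2$ gives a subgroup
  $N \leq O$ of dimension
  \[
    \theta = \frac{\varphi(Q)}{2 \ell_0 Q} \sum_{k \notin E} 3^{-k}
    \leq \frac12,
  \]
  where $\varphi$ is Euler's function. The ternary digits of the sum are
  $0$ or $1$, so they can be read off from sufficiently good rational
  approximations. As $E$ is not recursive, $\theta$ is not computable.
  Apply Propositions~\ref{pro:product}, \ref{pro:boundary}
  and~\ref{pro:linear} with $a = 6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Igusa}]
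  If $N$ is a direct summand of the $O$-module $Z$, then $P/N$ is an open
  subgroup of the group of $O$-points of a smooth affine group scheme. This
  includes $B = P/Z$. By the hypothesis and Proposition~\ref{pro:product},
  $W_N(X)$ is rational for every such $N$ and every $a \geq 3$.

  Let $F \neq 0$ be a form over $O$ of degree $k \geq 2$ in $d \geq 2$
  variables. Let $m \geq 2$ be the number of monomials $\mu$ of degree
  $k-1$, and write $F = \sum_\mu L_\mu \mu$ with linear forms $L_\mu$. Let
  $A(x)$ be the matrix of linear forms whose rows, as elements of the free
  module with basis $(e_\mu)$, are $\sum_\mu L_\mu(x) e_\mu$ and all
  \[
    x_i e_{x_j \nu} - x_j e_{x_i \nu},
    \qquad i < j, \quad \text{$\nu$ a monomial of degree $k-2$.}
  \]
  Let $x \in O^d$ be primitive, say $x_i \in O^\times$. The quotient of
  $O^m$ by the displayed rows is generated by $e_{x_i^{k-1}}$, and it maps
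  onto $O$ by $e_\mu \mapsto \mu(x)$. So it is free of rank one, and the
  quotient of $O^m$ by all rows is $O/F(x)O$. Therefore
  \begin{equation} \label{equ:pencil}
    \len \bigl( t^{-n} A(x) \bigr) = mn - \min \{ n, \ord F(x) \}.
  \end{equation}
  In particular $A(x) \not\equiv 0$ modulo $t$. Hence the matrices
  $\left( \begin{smallmatrix} 0 & A(x) \\ A(x)^\tp & 0 \end{smallmatrix}
  \right)$, $x \in O^d$, form a direct summand $\mathcal{L}$ of
  $Z = \Sym_a(O)$, for the appropriate $a \geq 4$. Let $N$ be its
  orthogonal complement under the trace form, so that
  $N^\perp = \mathcal{L} \otimes_O K/O$.

  Let $v_j$ be the measure of the set of primitive $x \in O^d$ with
  $\ord F(x) \geq j$. Put $Y = X^2$ and $T = p^d Y^m$. Summing over
  $n \geq 1$ and over primitive $x$ modulo $t^n$, we obtain
  from~\eqref{equ:pencil}
  \begin{align*}
    W_N(X) & = 1 + \sum_{n \geq 1} T^n
    \Bigl( v_0 + (1-Y) \sum_{j=1}^n v_j Y^{-j} \Bigr) \\
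    & = 1 + \frac{v_0 T}{1-T} + \frac{1-Y}{1-T} \sum_{j \geq 1}
    v_j \bigl( p^d Y^{m-1} \bigr)^j.
  \end{align*}
  Since $W_N(X)$ is rational and $m \geq 2$, the sequence $(v_j)$ satisfies
  a linear recurrence. Thus
  \[
    I_F(s) = \int_{O^d} \lvert F(x) \rvert^s \, dx =
    \frac{1}{1 - p^{-d-ks}} \sum_{j \geq 0} (v_j - v_{j+1}) p^{-js}
  \]
  is rational in $p^{-s}$.

  Finally, given $f$, choose $k \geq \max\{2, \deg f\}$ and put
  $F(x_0,x) = x_0^k f(x/x_0)$ and $F_1(x_0,x) = F(tx_0,x)$. Splitting the
  domain of integration according to whether $x_0$ is a unit gives
  \[
    I_F(s) = (1 - p^{-1}) \int_{O^r} \lvert f(x) \rvert^s \, dx
    + p^{-1} I_{F_1}(s).
  \]
  Both $F$ and $F_1$ are forms, and the theorem follows.
\end{proof}

\section{Open questions}

We end with three problems suggested by these results. In view of
Theorem~\ref{thm:Igusa}, a conditional statement seems the realistic aim
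for analytic groups.

\begin{que}
  Assume embedded resolution of singularities for excellent schemes of
  characteristic $p$. Does every FAb compact $\Fpt$-analytic group have a
  representation zeta function of the form~\eqref{equ:rational}?
\end{que}

The bound $\alpha \geq 5$ comes from Proposition~\ref{pro:base} and is not
optimal. However, the abscissa of $P/N$ is at least $\alpha(S) = 1$, so
small values require a different construction. The same applies to the
prime $2$.

\begin{que}
  Is every positive real number the abscissa of a FAb pro-$p$ group, or
  even of a FAb closed subgroup of some $\GL_n(\Fpt)$? Is there an infinite
  FAb pro-$p$ group with abscissa $0$?
\end{que}

Avni~\cite{Av11} proved that arithmetic groups in characteristic $0$ with
the congruence subgroup property have rational abscissa. The discrete
group in Theorem~\ref{thm:uncomputable} has many representations besides
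those of its $t$-adic closure, and we have no control over them.

\begin{que}
  Is there a finitely generated linear group whose representation growth is
  polynomial of irrational degree?
\end{que}

\end{document}
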